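\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\re}{Re}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Dixmier's fourth problem for the Weyl algebra}
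\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16S32, 16P40, 16W70; Secondary: 12H05, 16S15.}
\keywords{Weyl algebra, Dixmier's problems, locally nilpotent derivations, formal connections}

\begin{document}

\begin{abstract}
To each nonscalar element $u$ of the first Weyl algebra, Dixmier attached the algebra $N(u)$ on which $\ad u$ is locally nilpotent, filtered by the order of nilpotence. The fourth of the problems that he posed in 1968 asks whether the associated graded ring $G(u)$ is finitely generated. We answer this question and its ungraded counterpart.

\smallskip
{\bf Theorem A:} {\it There is an operator $u$ of order two for which $G(u)$ is not finitely generated. Nevertheless, for every nonscalar $u$ the algebra $N(u)$ is finitely generated and noetherian, and $G(u)$ shares a nonzero ideal with a finitely generated algebra.}

\smallskip
\noindent The proof recovers $N(u)$ from a hereditary localisation as the stabiliser of a lattice in a formal connection, and then varies the lattice.
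\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%
\section{Introduction}\label{INTRO}

Let $A=\kk[x][\partial]$ be the first Weyl algebra over a field $\kk$ of characteristic zero. Much of what is known about individual elements $u\in A$ goes back to Dixmier's paper \cite{Di}, which sorts them according to the behaviour of the inner derivation $\ad u$. That paper closes with six problems. The first asks whether every endomorphism of $A$ is an automorphism, and is now called the Dixmier conjecture. Problems 3, 5 and 6 were settled by Joseph \cite{Jo}, partly in work with Stein; see also \cite{Ba}. Our subject is Problem 4, which we take in the form recorded in \cite{Ba}.

For $u\in A\smallsetminus\kk$ put
\[
N_n=\{a\in A:(\ad u)^{n+1}a=0\},\qquad N(u)=\bigcup_{n\geq0}N_n,\qquad G(u)=\bigoplus_{n\geq 0}N_n/N_{n-1},
\]
where $N_{-1}=0$. Then $C(u)=N_0$ is the centraliser of $u$, the space $N(u)$ is a filtered subalgebra of $A$, and $G(u)$ is a commutative domain. The problem reads:

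\medskip
\centerline{\em Is $G(u)$ a finitely generated algebra for every $u\in A\smallsetminus\kk$?}
\medskip

\noindent It can be phrased in terms of the ideals $I_n=(\ad u)^nN_n$ of $C(u)$, since $G(u)\cong\bigoplus I_n$. Problem 5 asked whether $I_{n+1}=I_1I_n$ for large $n$. This is false \cite{Jo,Ba}, and Problem 4 is the weaker statement that one might hope to retain.

The answer is clearly positive when $N(u)=C(u)$. It is also known to be positive in the following two cases.

\begin{theorem}{\rm(\cite[Th\'eor\`eme~9.1]{Di})}
If $N(u)=A$, then some automorphism of $A$ carries $u$ into $\kk[x]$. In particular, $G(u)$ is a polynomial ring.
\end{theorem}

\begin{theorem}{\rm(\cite{Ba})}
If $u$ is homogeneous for the grading with $\deg x=1$ and $\deg\partial=-1$, then $G(u)$ is finitely generated.
\end{theorem}

Bavula lists the general case as open, and we know of no later progress on it. A positive answer would imply that $N(u)$ is finitely generated and noetherian, which was not known either. Bavula suggested in \cite{Ba} that Problem 4 should have a negative answer, but that these two consequences should survive. We prove both halves of this suggestion.

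\begin{theorem}\label{ithm:example}{\rm(See Theorem~\ref{thm:example}.)}
Let
\[
u=(1-x^2)^3\partial^2-(2+5x)(1-x^2)^2\partial+3x(1+x)(1-x^2).
\]
Then $C(u)=\kk[u]$ and $I_n=u^{\lfloor 2n/3\rfloor+1}\kk[u]$ for all $n\geq1$. The algebra $G(u)$ is not finitely generated.
\end{theorem}

\begin{theorem}\label{ithm:N}{\rm(See Theorems~\ref{thm:noeth} and~\ref{thm:fg}.)}
For every $u\in A\smallsetminus\kk$, the algebra $N(u)$ is finitely generated and is left and right noetherian.
\end{theorem}

Theorem~\ref{ithm:N} is not proved by classifying the elements $u$. It rests on our third result, which says that $G(u)$ is always within a bounded distance of a finitely generated ring. Here $\kk$ is algebraically closed and $X$ is the normalisation of the affine curve $\Spec C(u)$.

\begin{theorem}\label{ithm:G}{\rm(See Theorem~\ref{thm:G} and Corollary~\ref{cor:G}.)}
Suppose that $N(u)\neq C(u)$. There are a $\QQ$-divisor $\Delta$ on $X$ and a nonzero $g\in\kk[u]$ such that
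\[
g\Gamma\subseteq G(u)\subseteq\Gamma,\qquad\text{where}\quad \Gamma=\bigoplus_{n\geq0}H^0\bigl(X,\cO_X(-\lceil n\Delta\rceil)\bigr).
\]
Moreover, $G(u)$ is finitely generated if and only if, at each point of $X$, the order of vanishing $n\Delta$ is attained by an element of $I_n$ for some $n\geq1$.
\end{theorem}

Our use of simple modules is suggested by the work of Rogalski, Sierra and Stafford on noncommutative minimal surfaces \cite[Sections~3 and~4]{RSS}. They study a graded algebra through a hereditary localisation. By a theorem of Goodearl \cite{Go}, an overring of that localisation is determined by a set of simple modules and contains all the extensions by those modules. They then perturb a graded module without changing its localisation, and a count in low degrees shows what the overring can be.

Our argument has a loosely similar outline. Inverting a suitable polynomial $f\in\kk[u]$ turns $N(u)$ into a ring $B$ of differential operators on a smooth curve, which is hereditary. The injective hulls of the simple factors of $A/fA$ record all extensions between those factors, and they tell us which elements of $B$ lie in $A$. The outcome is that $N(u)$ is the stabiliser in $B$ of a lattice in a formal connection (Proposition~\ref{prop:lattice}). We may now perturb the lattice while keeping $B$ fixed, and we do so in two directions. For Theorem~\ref{ithm:example}, we begin with an operator that imposes the same lattice twice, and we shift one of the two copies. For Theorem~\ref{ithm:G}, we move to a standard lattice, whose stabiliser can be analysed by counting its lowest monomials. Theorem~\ref{ithm:N} follows by comparing the two stabilisers.

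Several other ideas are borrowed. Describing rings of differential operators by the subspaces that they preserve is familiar from \cite{SS,CH}. Our example is modelled on Robson's idealiser $\kk+xA$ \cite{Ro}, and the generators in Lemma~\ref{lem:H} come from the usual proof that such idealisers are affine; compare \cite{Re}. Lemma~\ref{lem:equilibrium} is a finite version of the existence of equilibrium measures in non-archimedean potential theory \cite{Ru}. The remark on leading coefficients in Section~\ref{EXAMPLE} is standard in the bispectral problem \cite{DG}.

%%%%%%%%%%%%%%%%%
\section{Generalities}\label{GENERALITIES}

The algebras $N(u)$ and $G(u)$ commute with extension of the base field, and both finite generation and the noetherian property descend from the algebraic closure. We therefore assume from now on that $\kk$ is algebraically closed. Fix $u\in A\smallsetminus\kk$, and abbreviate $C=C(u)$, $N=N(u)$ and $G=G(u)$. We use two classical facts about $A$.

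\begin{theorem}\label{thm:facts}
\begin{enumerate}
\item {\rm(\cite{Am}, \cite[Th\'eor\`eme~4.2]{Di})} The ring $C$ is commutative, and is a free $\kk[u]$-module of finite rank.
\item {\rm(See \cite[Chapters~6 and~9]{MR})} If $0\neq a\in A$, then $A/aA$ and $A/Aa$ have finite length. Every simple $A$-module has endomorphism ring $\kk$.
\end{enumerate}
\end{theorem}

If $N=C$, then Theorem~\ref{ithm:N} is contained in Part~(1). So, in the general theory, \emph{we assume that $N\neq C$}.

As $A$ is a domain and $\ad u$ commutes with multiplication by $\kk[u]$ on either side,
\begin{equation}\label{eq:pure}
pA\cap N_n=pN_n\quad\text{and}\quad Ap\cap N_n=N_np\qquad\text{for all } p\in\kk[u].
\end{equation}
Next, let $S$ be any algebra containing $\kk[u]$, and let $P\in S$ be killed by $(\ad u)^{n+1}$. For $p\in\kk[u]$, the map $\ad p$ is the product of $\ad u$ and a map commuting with it. So $(\ad p)^{n+1}P=0$, and the binomial theorem gives
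\begin{equation}\label{eq:ore}
Pp^{j+n}\in p^jS\quad\text{and}\quad p^{j+n}P\in Sp^j\qquad\text{for all }j\geq0.
\end{equation}
In particular, the powers of a nonzero $p$ form an Ore set in $N$.

\begin{lemma}\label{lem:B}
There is a nonconstant $f\in\kk[u]$ such that $C_f$ is integrally closed and the localisation $B=N_f$ is an Ore extension $C_f[\eta;d/du]$. Moreover, $N_n$ consists of the elements of $N$ that have order at most $n$ in $\eta$.
\end{lemma}

\begin{proof}
Choose $v\in N_1\smallsetminus C$, so that $0\neq[v,u]\in C$. Every nonzero element of $C$ divides a nonzero element of $\kk[u]$. After multiplying $v$ by an element of $C$, we may thus assume that $[v,u]=f_0\in\kk[u]$. Let $f$ be a nonconstant multiple of $f_0$ lying in the conductor of $C$, and put $\eta=f_0^{-1}v$. Then $[\eta,u]=1$.

The centraliser of $u$ in $B$ is $C_f$. It is preserved by $\ad\eta$, which therefore acts on it as $d/du$. For $c\in C_f$ we have $(\ad u)^n(c\eta^n)=(-1)^nn!\,c$. By induction, the kernel of $(\ad u)^{n+1}$ on $B$ is $\bigoplus_{i\leq n}C_f\eta^i$.
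\end{proof}

Thus $B$ is a noetherian domain, and $N$ is an Ore domain. We have $\gr B=C_f[\xi]$, where $\xi$ is the symbol of $\eta$, and $G=\bigoplus I_n\xi^n\subseteq\gr B$. Each $I_n$ is nonzero, since $v^n$ has order $n$. Subspaces of $B$ will always carry the filtration by order.

\begin{notation}\label{not:local}
Let $\wt C$ be the normalisation of $C$, let $X=\Spec\wt C$, and let $Z\subset X$ be the set of zeros of $f$. For $z\in Z$, write $\cO_z$ for the complete local ring at $z$, with fraction field $K_z$ and valuation $v_z$. Put $\cB_z=K_z[\eta;d/du]$. If $\wh R=\varprojlim\kk[u]/(f^j)$, then $\wh R\otimes_{\kk[u]}C_f=\prod_{z\in Z}K_z$, and $C_f$ is dense in this product.
\end{notation}

\begin{definition}\label{def:lattice}
A \emph{formal module} is a sum $E=\bigoplus_{z\in Z}E_z$, where $E_z$ is a left $\cB_z$-module of finite dimension over $K_z$. A \emph{lattice} in $E$ is a finitely generated $\wh R$-submodule $W$ with $W[f^{-1}]=E$. Its \emph{stabiliser} is the algebra
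\[
S(W)=\{P\in B: PW\subseteq W\}.
\]
\end{definition}

Given two lattices in $E$, some power of $f$ multiplies each into the other. By the Leibniz rule, any $P\in B$ maps a lattice into a lattice, and so $f^jP\in S(W)$ for large $j$.

\begin{definition}\label{def:cofinite}
For a $\kk[u]$-module $M$, let $M[f]$ be the kernel of $f$ on $M$. We call $M$ \emph{cofinite} if each element is killed by a power of $f$ and $\dim_\kk M[f]<\infty$.
\end{definition}

Cofinite modules are artinian, and their subquotients are cofinite. Each is the direct sum of a finite dimensional module and finitely many Pr\"ufer modules. The number of Pr\"ufer summands, called the \emph{corank}, is additive on short exact sequences. A cofinite module killed by a single power of $f$ is finite dimensional.

%%%%%%%%%%%%%%%%%
\section{Some key lemmas}\label{KEY}

This section contains three results about stabilisers. The first shows that $N$ is one of them, the second describes the effect of changing the lattice, and the third concerns ideals.

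\begin{proposition}\label{prop:lattice}
There is a lattice $W$ in a formal module $E$ such that $N=S(W)$. Moreover, $E_z\neq0$ for all $z\in Z$.
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the direct sum of the injective hulls of the composition factors of the right $A$-module $A/fA$. Let $T\subseteq\mathcal E$ consist of the elements killed by a power of $f$. By \eqref{eq:ore}, $T$ is a right $N$-module. The space
\[
T[f^j]=\Hom_A(A/f^jA,\mathcal E)
\]
is finite dimensional by Theorem~\ref{thm:facts}(2). Also $Tf=T$, because $\mathcal E$ is divisible. Hence, over $\kk[u]$, the module $T$ is a finite direct sum of Pr\"ufer modules. Its dual $W=\Hom_\kk(T,\kk)$ is a left $N$-module, and is a finitely generated $\wh R$-module on which $f$ is injective. The subspace $f^jW$ is the annihilator of $T[f^j]$.

Put $E=W[f^{-1}]$, which is a left $B$-module. The actions of $\wh R$ and $C_f$ commute, so $E$ is a finitely generated module over $\prod K_z$. The rule $[\eta,r]=dr/du$ holds for $r\in\kk[u]$ and $r\in C_f$. It extends to $r\in\wh R$ by continuity, using \eqref{eq:ore}, and hence to all $r\in\prod K_z$. Idempotents have derivative zero, so $\eta$ preserves each component $E_z$. Thus $E$ is a formal module and $W$ is a lattice in it.

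Now take an element $f^{-j}a\in B$, with $a\in N$. It preserves $W$ if and only if $aW\subseteq f^jW$, that is, if and only if $T[f^j]\,a=0$. This says that every homomorphism $A/f^jA\to\mathcal E$ kills the class of $a$. But $A/f^jA$ has the same composition factors as $A/fA$, and so it embeds in a direct sum of copies of $\mathcal E$. The condition is therefore that $a\in f^jA$. By \eqref{eq:pure}, this is equivalent to $f^{-j}a\in N$.

Finally, suppose that $E_z=0$. Choose $c\in C_f$ with a pole at $z$ and zeros of high order at the other points of $Z$. Then $c\in S(W)\cap C_f=C$, which is impossible as $c$ has a pole on $X$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $W$ and $W'$ be lattices in formal modules $E$ and $E'$. Suppose that each of $E$, $E'$ embeds in a finite direct sum of copies of the other. Then, for some $c\geq0$,
\[
f^cS(W)f^c\subseteq S(W')\qquad\text{and}\qquad f^cS(W')f^c\subseteq S(W).
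\]
\end{lemma}

\begin{proof}
If $E'\subseteq E^m$, then $W''=E'\cap W^m$ is a lattice in $E'$ preserved by $S(W)$. Choose $c$ with $f^cW'\subseteq W''$ and $f^cW''\subseteq W'$. This gives the first inclusion, and the second is symmetric.
\end{proof}

\begin{lemma}\label{lem:ideals}
Let $S=S(W)$ for a lattice $W$ in a formal module.
\begin{enumerate}
\item Each $S/f^jS$ is cofinite as a right $\kk[u]$-module.
\item Each nonzero ideal of $S$ contains a power of $f$ and has finite codimension.
\item The ring $S$ has a smallest nonzero ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:ore}, an element $P\in S$ of order $n$ induces a linear map $W/f^{j+n}W\to W/f^jW$. This map vanishes precisely when $P\in f^jS$. So $S/f^jS$ embeds in the right $\kk[u]$-module $\bigcup_i\Hom_\kk(W/f^iW,W/f^jW)$, which is cofinite.

(2) Let $I\neq0$ be an ideal. Repeated application of $\ad u$ produces a nonzero element of $I\cap C_f$. Multiplying by a suitable element of $S\cap C_f$, we see that $I\cap\kk[u]$ is nonzero, say with generator $p$. As $f^i\eta\in S$ for some $i$, the polynomial $p$ divides $[f^i\eta,p]=f^i\,dp/du$. So every root of $p$ is a root of $f$, and $f^j\in I$ for some $j$. Now $S/I$ is a quotient of $S/f^jS$ that is killed by $f^j$. It is finite dimensional by Part~(1).

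(3) Put $J_j=Sf^jS$. By Part~(2), it suffices to prove that $\bigcap_jJ_j\neq0$. The module $M=S/fS$ is cofinite, so the chain $Mf^j$ is eventually constant and there is an integer $d$ with $\dim M/Mf^j\leq d$ for all $j$. Hence $\dim S/(fS+J_j)\leq d$. By Nakayama's Lemma, $S/J_j$ is generated by $d$ elements as a left $\kk[u]$-module.

The endomorphism ring of such a module is a factor of a subring of $M_d(\kk[u])$. Letting $S/J_j$ act on itself by right multiplication, we deduce from the Amitsur--Levitzki Theorem that it satisfies the standard identity of degree $2d$. If $\bigcap J_j=0$, then so does the domain $S$. By Posner's Theorem, its division ring of fractions is then finite dimensional over its centre. This division ring contains $u$ and $\eta$, and taking the trace of $[\eta,u]=1$ gives a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Operators of order two}\label{EXAMPLE}

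We now construct the counterexample. Proposition~\ref{prop:lattice} suggests where to look, but the computation is independent of it. Put
\[
s=\frac{x^2}{1-x^2},\qquad \tau=\sqrt s,\qquad \vartheta=s\frac d{ds}=\tfrac12\tau\partial_\tau .
\]
Then $\partial_\tau=(1-x^2)^{3/2}\partial$, and so
\[
u_0:=\partial_\tau^2=(1-x^2)^3\partial^2-3x(1-x^2)^2\partial\ \in A.
\]
The function $s$ has two poles, at $x=\pm1$, and we perturb $u_0$ at only one of them. For $d\in\kk$ let $\gamma=(1-x)^d$. Conjugation by $\gamma$ is an automorphism of $\kk(x)[\partial]$, and we set
\[
u_d:=\gamma^{-1}u_0\gamma=u_0-2d(1+x)(1-x^2)^2\partial+d(1+x)(1-x^2)\bigl((d-1)(1+x)+3x\bigr)\ \in A.
\]
The operator of Theorem~\ref{ithm:example} is $u_1$.

\begin{theorem}\label{thm:example}
The algebra $G(u_d)$ fails to be finitely generated if and only if $d$ is a nonzero integer. For $u=u_1$ one has $C(u)=\kk[u]$ and $I_n=u^{\lfloor2n/3\rfloor+1}\kk[u]$ for $n\geq1$.
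\end{theorem}

\begin{proof}
We first find the elements of $\kk(x,\tau)[\partial_\tau]$ on which $\ad u_0$ acts nilpotently. The leading coefficient of such an element is killed by a power of $d/d\tau$, and so it is a polynomial in $\tau$. Conversely, $\ad u_0$ is locally nilpotent on $\kk[\tau][\partial_\tau]$. By induction on the order, the elements in question are exactly those of $\kk[\tau][\partial_\tau]$. As
\begin{equation}\label{eq:adu}
(\ad u_0)^a(\tau^a\partial_\tau^b)=2^aa!\,\partial_\tau^{a+b},
\end{equation}
the filtration by order of nilpotence is the filtration by degree in $\tau$. Its associated graded ring is $\kk[\tau,\zeta]$, where $\zeta$ is the image of $\partial_\tau$.

The ring $\kk(x)[\partial]$ is the fixed ring of the involution $\tau\mapsto-\tau$ of $\kk(x,\tau)[\partial_\tau]$ over $\kk(x)$. So it meets $\kk[\tau][\partial_\tau]$ in the even part
\[
\Lambda=\bigoplus_{j\in\ZZ}\Lambda_j,\qquad \Lambda_j=s^j\kk[\vartheta]\ \ (j\geq0),\qquad \Lambda_{-j}=\kk[\vartheta]u_0^j\subseteq s^{-j}\kk[\vartheta]\ \ (j>0).
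\]
Conjugation by $\gamma$ therefore identifies the filtered algebra $N(u_d)$ with $\Lambda\cap\gamma A\gamma^{-1}$.

An element of $\kk(x)[\partial]$ lies in $\gamma A\gamma^{-1}$ if and only if it preserves $\gamma\,\kk[[x-c]]$ for every $c\in\kk$. For $c\neq\pm1$ this is automatic on $\Lambda$, since $\tau$ is regular at $c$ and both $d\tau/dx$ and $\gamma$ are units there. At $c=\pm1$ the function $y=s^{-1}$ is a local parameter, and the spaces to be preserved are $\kk[[y]]$ and $y^d\kk[[y]]$.

Now $s^jp(\vartheta)$ sends $y^\alpha$ to $p(-\alpha)y^{\alpha-j}$. Thus the two conditions can be tested separately on each $\Lambda_j$, and they are vacuous for $j\leq0$. For $j\geq1$ they say that $p$ is divisible by
\[
p_j=\operatorname{lcm}\Bigl(\ \prod_{i=0}^{j-1}(\vartheta+i),\ \prod_{i=0}^{j-1}(\vartheta+d+i)\Bigr).
\]
Hence
\begin{equation}\label{eq:Nud}
N(u_d)\ \cong\ \bigoplus_{j\leq0}\Lambda_j\ \oplus\ \bigoplus_{j\geq1}s^jp_j\kk[\vartheta].
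\end{equation}
The symbol of a nonzero element of $\Lambda_j$ is a multiple of a monomial $\tau^{b+2j}\zeta^b$, and different $j$ give different monomials. It follows that $G(u_d)$ is spanned by the monomials $\tau^a\zeta^b$ with $a-b=2j$ even and either $j\leq0$ or $b\geq\deg p_j$.

If $d=0$, then $\deg p_j=j$, and if $d\notin\ZZ$, then $\deg p_j=2j$. The exponents $(a,b)$ are then the points of the lattice $\{a\equiv b \bmod 2\}$ in the closed cone $0\leq a\leq3b$, respectively $0\leq a\leq 2b$. These semigroups are finitely generated.

If $d$ is a nonzero integer, then $\deg p_j=j+\min(j,|d|)$. Every nonconstant monomial of $G(u_d)$ now has $a/b<3$, but $a/b$ comes arbitrarily close to $3$. Finitely many such monomials, and hence all their products, satisfy $a/b\leq3-\varepsilon$ for some $\varepsilon>0$. So $G(u_d)$ is not finitely generated.

For $d=1$, the nonconstant monomials are exactly those with $a\equiv b\bmod 2$ and $a<3b$. Taking $a=0$ gives $C(u)=\kk[u]$. Taking $a=n\geq1$ and using \eqref{eq:adu}, we see that $I_n$ is spanned by the powers $u^l$ with $l=(n+b)/2>2n/3$.
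\end{proof}

\begin{remark}
For $d=1$ put $e_j=s^j\vartheta(\vartheta+1)\cdots(\vartheta+j)$. Then $e_1e_j=e_{j+1}(\vartheta+j)$ and $e_je_1=e_{j+1}(\vartheta+1)$, so that $[e_1,e_j]=(j-1)e_{j+1}$. Hence the algebra \eqref{eq:Nud} is generated by $u_0$, $\vartheta$, $e_1$ and $e_2$. The remaining $e_j$ arise from commutators, which $G(u_1)$ cannot see.
\end{remark}

%%%%%%%%%%%%%%%%%
\section{Lattices in formal connections}\label{LOCAL}

In this section we work at a single point. Our aim is to find a lattice for whose stabiliser there is a sharp bound on the poles of leading coefficients.

Let $K=\kk((t))$ and $\cB=K[h]$, where $h=t\,d/dt$. Let $\overline K$ be the field of Puiseux series, and put $\cQ=\bigcup_{e\geq1}t^{-1/e}\kk[t^{-1/e}]$. For $q\in\cQ$ write $\dot q=t\,dq/dt$, and define $e(q)$ by $K(q)=\kk((t^{1/e(q)}))$. If $q\neq0$, let $|q|>0$ be the order of its pole. For $\beta\in\kk$ and $m\geq0$, the space
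\[
E(q,\beta,m)=\bigoplus_{0\leq i<m}K(q)\,e^qt^\beta(\log t)^i
\]
is a left $\cB$-module in the evident way. Its isomorphism class is unchanged if we replace $q$ by a Galois conjugate over $K$, or add an element of $e(q)^{-1}\ZZ$ to $\beta$. We need the Levelt--Turrittin Theorem in the following form.

\begin{theorem}\label{thm:LT}{\rm(See \cite[Chapter~3]{PS} and \cite[Section~3]{Sa}.)}
\begin{enumerate}
\item Every $\cB$-module of finite dimension over $K$ is a direct sum of modules $E(q,\beta,m)$.
\item Every $P\in\overline K[h]$ of order $n$ can be written as $a(h-\phi_1)\cdots(h-\phi_n)$ with $a,\phi_i\in\overline K$.
\end{enumerate}
\end{theorem}

Let $0\neq P\in\overline K[h]$, and let $\kappa(P)$ be minus the valuation of its leading coefficient with respect to $h$. For $q\in\cQ$, substitute $h+\dot q$ for $h$ and expand in powers of $t$:
\begin{equation}\label{eq:expand}
e^{-q}Pe^q=t^{-\mu}\chi(h)+\sum_{\lambda>-\mu}t^\lambda\chi_\lambda(h),\qquad \chi,\chi_\lambda\in\kk[h],\quad\chi\neq0.
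\end{equation}
Define $\mu_q(P)=\mu$ and $n_q(P)=\deg\chi$. Both numbers are additive on products. If $\phi\in\overline K$ has polar part $\dot p$, with $p\in\cQ$, then the pair $(\mu_q,n_q)$ for $h-\phi$ is $(0,1)$ when $q=p$ and is $(|q-p|,0)$ otherwise. So Theorem~\ref{thm:LT}(2) gives
\begin{equation}\label{eq:mu}
\sum_{p\in\cQ}n_p(P)=\ord P\qquad\text{and}\qquad \mu_q(P)=\kappa(P)+\sum_{p\neq q}n_p(P)\,|q-p|.
\end{equation}

\begin{notation}\label{not:standard}
Let $E\neq0$ be a $\cB$-module of finite dimension over $K$, and fix a decomposition of $E$ as in Theorem~\ref{thm:LT}(1). Let $\Sigma\subset\cQ$ be the finite set of all Galois conjugates of the $q$ that occur. For $q\in\Sigma$ and $\alpha\in\kk$, consider the summands $E(q',\beta,m)$ in which $q'$ is conjugate to $q$ and $\beta\equiv\alpha\bmod e(q)^{-1}\ZZ$. Let $m_q(\alpha)$ be the largest $m$ among them, or $0$ if there are none. Put
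\[
E_q^\circ=\bigoplus_{\alpha\in\kk/e(q)^{-1}\ZZ}E\bigl(q,\alpha,m_q(\alpha)\bigr),\qquad \rho_q=\dim_KE^\circ_q,\qquad E^\circ=\bigoplus_{q\in\Sigma}E_q^\circ .
\]
By construction, each of $E$ and $E^\circ$ embeds in a finite direct sum of copies of the other.

Fix a $\QQ$-linear map $\re:\kk\to\QQ$ with $\re1=1$. The elements of $E_q^\circ$ are series in the monomials $e^qt^\alpha(\log t)^i$ with $i<m_q(\alpha)$. Let $W_q(\lambda)$ consist of the series that only involve exponents with $\re\alpha\geq\lambda$. The \emph{standard lattice} is the $\kk[[t]]$-lattice $W^\circ=\bigoplus_{q\in\Sigma}W_q(0)$ in $E^\circ$.
\end{notation}

For positive $\mu\in e(q)^{-1}\ZZ$, let $U_q(\mu)$ be the $\kk$-span of the monomials of $E_q^\circ$ with $0\leq\re\alpha<\mu$. Then $W_q(0)=U_q(\mu)\oplus W_q(\mu)$. The minimal polynomial of $h$ on $e^{-q}U_q(\mu)$ is
\begin{equation}\label{eq:chi}
\chi_{q,\mu}(h)=\prod_{0\leq\re\alpha<\mu}(h-\alpha)^{m_q(\alpha)},\qquad\text{of degree }\rho_q\mu .
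\end{equation}

\begin{lemma}\label{lem:count}
Let $0\neq P\in\cB$ and $q\in\Sigma$.
\begin{enumerate}
\item $PW_q(\lambda)\subseteq W_q(\lambda-\mu_q(P))$ for all $\lambda$.
\item If $P$ preserves $W_q(0)$, then $\rho_q\,\mu_q(P)\leq n_q(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{eq:expand}. For Part (2), we may assume that $\mu=\mu_q(P)>0$. Note that $\mu\in e(q)^{-1}\ZZ$, as $e^{-q}Pe^q$ has coefficients in $K(q)$. Apply $P$ to a monomial $e^qt^\alpha(\log t)^i$ of $U_q(\mu)$. The part of the result with exponent $\alpha-\mu$ is $e^qt^{-\mu}\chi(h)\bigl(t^\alpha(\log t)^i\bigr)$, and it must vanish because $\re(\alpha-\mu)<0$. So $\chi$ is divisible by $\chi_{q,\mu}$.
\end{proof}

Lemma~\ref{lem:count} gives one inequality for each $q\in\Sigma$, and we need weights with which to combine them. For $q\in\Sigma$ and $p\in\cQ$, define
\[
\theta(q,p)=\begin{cases}1/\rho_q&\text{if }p=q,\\ -|q-p|&\text{if }p\neq q.\end{cases}
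\]
This is symmetric on $\Sigma\times\Sigma$. Given real weights $w=(w_q)_{q\in\Sigma}$, put $\Phi_w(p)=\sum_qw_q\,\theta(q,p)$.

\begin{lemma}\label{lem:equilibrium}
There are positive rational weights $w$, with sum $1$ and constant on Galois orbits, and a number $\omega\in\QQ$ such that $\Phi_w=\omega$ on $\Sigma$ and $\Phi_w\leq\omega$ on $\cQ$.
\end{lemma}

\begin{proof}
Let $w$ be any nonnegative weights with sum $1$, and let $\Sigma'$ be their support. We claim that
\begin{equation}\label{eq:max}
\text{if }p\in\cQ\smallsetminus\Sigma',\text{ then }\Phi_w(p)<\Phi_w(p_0)\text{ for some }p_0\in\Sigma'.
\end{equation}
Indeed, choose $p_0\in\Sigma'$ with $|p-p_0|$ minimal. For the other $q\in\Sigma'$, the ultrametric inequality gives $|q-p_0|\leq|q-p|$, and so $\theta(q,p)\leq\theta(q,p_0)$. Also $\theta(p_0,p)<0<\theta(p_0,p_0)$. This proves the claim.

Now choose such a $w$ that minimises $\sum_{p,q\in\Sigma}w_pw_q\theta(q,p)$. At a minimum, $\Phi_w$ is constant on $\Sigma'$ and is at least as large on $\Sigma\smallsetminus\Sigma'$. By \eqref{eq:max}, this forces $\Sigma'=\Sigma$. The conditions that $\sum w_q=1$ and that $\Phi_w$ be constant on $\Sigma$ are linear, with rational coefficients. Since they have a positive real solution, they have a positive rational one. They are also Galois invariant, so we may average this solution over the Galois group. Let $\omega$ be the resulting constant value. The inequality on $\cQ$ follows from \eqref{eq:max}.
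\end{proof}

\begin{proposition}\label{prop:local}
Every nonzero $P\in\cB$ that preserves $W^\circ$ satisfies $\kappa(P)\leq\omega\ord P$. Equality holds for some such $P$ of positive order.
\end{proposition}

\begin{proof}
If $P$ preserves $W^\circ$, then it preserves each $W_q(0)$. By \eqref{eq:mu} and Lemma~\ref{lem:count}(2),
\[
\kappa(P)\leq\sum_{p\in\cQ}n_p(P)\,\theta(q,p)\qquad\text{for all }q\in\Sigma.
\]
Multiplying by $w_q$ and summing gives $\kappa(P)\leq\sum_pn_p(P)\Phi_w(p)\leq\omega\ord P$.

For the second assertion, choose $n\geq1$ so that $n\omega$ and all the numbers $n_q=nw_q$ and $\mu_q=n_q/\rho_q$ are integers. The operator $L_q=\chi_{q,\mu_q}(h-\dot q)\in K(q)[h]$ has order $n_q$ by \eqref{eq:chi}, and it kills $U_q(\mu_q)$. Let $L$ be the monic generator of the left ideal $\bigcap_{q\in\Sigma}\overline K[h]L_q$. The Galois group permutes the $L_q$, so $L\in\cB$.

Clearly $\ord L\leq\sum n_q=n$. On the other hand, $n_q(L)\geq n_q(L_q)=n_q$ for $q\in\Sigma$, since $L_q$ is a right factor of $L$. By \eqref{eq:mu}, it follows that $\ord L=n$, that $n_q(L)=n_q$ for $q\in\Sigma$, and that $n_p(L)=0$ for $p\notin\Sigma$.

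Put $P=t^{-n\omega}L$, so that $\kappa(P)=\omega\ord P$. For $q\in\Sigma$, the equation $\Phi_w(q)=\omega$ and \eqref{eq:mu} give
\[
\mu_q(P)=n\omega+\sum_{p\in\Sigma\smallsetminus\{q\}}n_p|q-p|=n_q/\rho_q=\mu_q .
\]
So $P$ maps $W_q(\mu_q)$ into $W_q(0)$, by Lemma~\ref{lem:count}(1). It also kills $U_q(\mu_q)$, because $P\in K(q)[h]L_q$. Hence $P$ preserves $W_q(0)$.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{The graded ring $G(u)$}\label{GRADED}

We return to an arbitrary $u$ with $N\neq C$, and write $N=S(W)$ for a lattice $W\subset E$ as in Proposition~\ref{prop:lattice}. Fix $z\in Z$, with local parameter $t$. Then $\cB_z=K_z[h]$ for $h=t\,(du/dt)\,\eta$, and Section~\ref{LOCAL} applies to the nonzero module $E_z$. It provides a standard lattice $W_z^\circ\subset E_z^\circ$ and a rational number $\omega_z$. Set
\[
N^\circ=S\Bigl(\bigoplus_{z\in Z}W_z^\circ\Bigr),\qquad \Delta_z=v_z(t\,du/dt)-\omega_z,\qquad \Delta=\sum_{z\in Z}\Delta_z[z].
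\]
Lemma~\ref{lem:perturb} gives an integer $c\geq 0$ with
\begin{equation}\label{eq:equiv}
f^cN^\circ f^c\subseteq N\qquad\text{and}\qquad f^cNf^c\subseteq N^\circ.
\end{equation}
Define the graded subalgebra $\Gamma=\bigoplus_{n\geq 0}\Gamma_n$ of $\gr B$ by
\[
\Gamma_n=\{a\xi^n: a\in C_f\text{ and }v_z(a)\geq n\Delta_z\text{ for all }z\in Z\}.
\]
If $m\Delta$ is integral, then $\Gamma_{i+jm}=\Gamma_i\Gamma_m^j$, as $\wt C$ is a Dedekind domain. In this case $\Gamma$ is a finite module over the finitely generated algebra $\wt C[\Gamma_m]$.

\begin{theorem}\label{thm:G}
The algebra $\gr N^\circ$ is finitely generated, and there is an integer $l\geq0$ with
\[
f^l\Gamma\subseteq\gr N^\circ\subseteq\Gamma\qquad\text{and}\qquad f^l\Gamma\subseteq G\subseteq\Gamma .
\]
\end{theorem}

\begin{proof}
If $P\in\cB_z$ has symbol $a\xi^n$, then $\kappa(P)=n\,v_z(t\,du/dt)-v_z(a)$. So the inequality of Proposition~\ref{prop:local} reads $v_z(a)\geq n\Delta_z$, and $\gr N^\circ\subseteq\Gamma$.

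The same proposition provides, for each $z$, an operator $P_z\in\cB_z$ of positive order that preserves $W_z^\circ$ and gives equality. Taking powers, we may assume that the $P_z$ have a common order $m$. Their symbols $a_z\xi^m$ then satisfy $v_z(a_z)=m\Delta_z$.

Let $a\xi^m\in\Gamma_m$. Since $a/a_z\in\cO_z$, the operator
\[
(a/a_z)P_z=a\eta^m+\sum_{i<m}b_{z,i}\eta^i
\]
preserves $W_z^\circ$. So does any operator whose coefficients are close enough to these. By density, we can find $b_i\in C_f$ close to $b_{z,i}$ for all $z\in Z$ at once, and then $a\eta^m+\sum b_i\eta^i\in N^\circ$. Thus $\Gamma_m\subseteq\gr N^\circ$. As $\wt C\subseteq N^\circ$, the ring $\gr N^\circ$ lies between $\wt C[\Gamma_m]$ and $\Gamma$, and so it is finitely generated.

Every element of $\Gamma$ is multiplied into $\gr N^\circ$ by a power of $f$. Since $\Gamma$ is a finite module over $\gr N^\circ$, one power $f^{l}$ works for all of $\Gamma$. By \eqref{eq:equiv}, we also have $f^{l+2c}\Gamma\subseteq G$.

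Finally, let $P\in N$ have symbol $a\xi^n$. Then $f^cP^jf^c\in N^\circ$ for all $j$, whence $2c\,v_z(f)+j\,v_z(a)\geq jn\Delta_z$. Letting $j\to\infty$ shows that $a\xi^n\in\Gamma$.
\end{proof}

\begin{corollary}\label{cor:G}
\begin{enumerate}
\item $\dim_\kk C/I_n=n\deg\Delta+O(1)$ as $n\to\infty$.
\item The algebra $G$ is finitely generated if and only if, for each $z\in Z$, there are $n\geq1$ and $a\in I_n$ with $v_z(a)=n\Delta_z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is immediate from the theorem. For Part (2), note that the theorem identifies $\Delta_z$ with the infimum of $v_z(a)/n$ over $n\geq1$ and $0\neq a\in I_n$. If $G$ is finitely generated, this infimum is attained on one of a finite set of homogeneous generators.

Conversely, suppose that it is attained for each $z$. Taking powers, we may assume that this happens in a single degree $m$. Since also $f^l\Gamma_m\subseteq G_m$, we get $\wt CG_m=\Gamma_m$. So $\Gamma$ is a finite module over the finitely generated subalgebra $C[G_m]$ of $G$. Hence so is $G$.
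\end{proof}

At points outside $Z$ the condition in Part (2) holds automatically, so this completes the proof of Theorem~\ref{ithm:G}. For the operator $u_1$ of Section~\ref{EXAMPLE}, the divisor $\Delta$ is $\frac23[0]$ on the $u$-line, and the value $\frac23$ is never attained.

%%%%%%%%%%%%%%%%%
\section{The algebra $N(u)$}\label{UNGRADED}

By Theorem~\ref{thm:example}, we cannot deduce Theorem~\ref{ithm:N} by lifting from $G$. We use the ideals of Lemma~\ref{lem:ideals} instead, beginning with the noetherian property.

\begin{lemma}\label{lem:fredholm}
If $0\neq a\in N$, then right multiplication by $f$ on $N/aN$ has finite dimensional kernel and cokernel.
\end{lemma}

\begin{proof}
Consider left multiplication by $a$ on $N/Nf$. The kernels of the two maps are both isomorphic to $(aN\cap Nf)/aNf$, and the cokernels are both $N/(aN+Nf)$. So we may study this second map.

By \eqref{eq:pure}, $N/Nf$ embeds in $A/Af$. The kernel of $a$ on the latter is $\Hom_A(A/Aa,A/Af)$, which is finite dimensional by Theorem~\ref{thm:facts}(2). Hence the kernel of $a$ on $N/Nf$ has finite dimension, say $b$.

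The image of $N_n$ in $N/Nf$ is $F_n=N_n/N_nf$. Each $N_i/N_{i-1}$ is isomorphic, as a right $\kk[u]$-module, to the nonzero ideal $I_i$ of $C$. So $\dim F_n=\delta(n+1)$, where $\delta=\dim C/fC$. If $a$ has order $r$, then $aF_n$ has codimension at most $\delta r+b$ in $F_{n+r}$. This bound does not depend on $n$, so it also bounds the dimension of the cokernel.
\end{proof}

\begin{theorem}\label{thm:noeth}
For every $u\in A\smallsetminus\kk$, the algebra $N(u)$ is left and right noetherian.
\end{theorem}

\begin{proof}
We may assume that $N\neq C$. As $A$ has an anti-automorphism, it is enough to treat a nonzero right ideal $I$. Since $B$ is noetherian, there is a finitely generated right ideal $I'\subseteq I$ with $I'B=IB$. Every element of $Y=I/I'$ is then killed by a power of $f$. We must show that $Y$ is a finitely generated $N$-module.

Pick $0\neq a\in I'$ and put $M=I'/aN$. As $N$ is an Ore domain, $M$ is a quotient of a finite direct sum of modules $N/a_iN$ with $a_i\neq0$. So $M/Mf$ is finite dimensional by Lemma~\ref{lem:fredholm}. The same lemma and the exact sequence
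\[
(N/aN)[f]\longrightarrow(N/I')[f]\longrightarrow M/Mf
\]
show that $(N/I')[f]$ is finite dimensional. Hence $Y$ is cofinite.

Choose a finitely generated $N$-submodule $Y'\subseteq Y$ of the largest possible corank. Every finitely generated $N$-submodule of $Y/Y'$ has corank zero, and so it is finite dimensional. It therefore has a nonzero annihilator, and it is killed by the smallest nonzero ideal $J$ of $N$. By Lemma~\ref{lem:ideals},  $J$ exists and contains a power of $f$. Thus $Y/Y'$ is cofinite and is killed by one power of $f$, so it is finite dimensional. Hence $Y$ is finitely generated.
\end{proof}

For finite generation, we first move a large part of $N^\circ$ into $N$. Let $J^\circ$ be the smallest nonzero ideal of $N^\circ$, and put
\[
H=gJ^\circ g,\qquad\text{where } g=f^c\text{ is as in \eqref{eq:equiv}.}
\]
Then $H\subseteq N\cap N^\circ$. We regard $H$ and $J^\circ$ as algebras without identity.

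\begin{lemma}\label{lem:H}
\begin{enumerate}
\item $H^2=H$, and $H$ acts as zero on every finite dimensional $H$-module.
\item $H$ is a finitely generated algebra.
\item There is a constant $\delta$ with $\dim N_n/(H\cap N_n)\leq\delta(n+1)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality, $J^\circ bJ^\circ=J^\circ$ for every nonzero $b\in N^\circ$. Taking $b=g^2$ gives $H^2=H$. Taking $b=gag$ gives $HaH=H$ for all nonzero $a\in H$. Since $H$ is infinite dimensional, the annihilator of a finite dimensional module is a nonzero ideal of $H$, and so it equals $H$.

(2) By Theorem~\ref{thm:G}, $N^\circ$ is finitely generated, and by Lemma~\ref{lem:ideals}, $J^\circ$ has finite codimension in it. Choose a finite dimensional generating subspace $V\ni1$ of $N^\circ$ with $V+J^\circ=N^\circ$. Then $V^2\subseteq V+V_0$, where $V_0=V^2\cap J^\circ$. It follows that the algebra $J'$ generated by $VV_0V$ is an ideal of $N^\circ$, with $V+J'=N^\circ$. As $V\cap J^\circ\subseteq J'\subseteq J^\circ$, we get $J'=J^\circ$.

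Thus $J^\circ$ has finitely many generators $y_i$. Since $J^\circ=J^\circ g^2J^\circ$, we can write $y_i=\sum_ja_{ij}g^2b_{ij}$ with $a_{ij},b_{ij}\in J^\circ$. Substituting these expressions into the products $gy_{i_1}\cdots y_{i_r}g$ shows that $H$ is generated by the elements $ga_{ij}g$, $gb_{ij}g$ and $gb_{ij}a_{i'j'}g$.

(3) The ideal $J^\circ$ contains a power of $f$. So Theorem~\ref{thm:G} gives $f^j\Gamma\subseteq\gr H\subseteq G\subseteq\Gamma$ for some $j$. Each $\Gamma_i/f^j\Gamma_i$ has dimension $\delta=\dim\wt C/f^j\wt C$, and the claim follows by summing over $i\leq n$.
\end{proof}

\begin{theorem}\label{thm:fg}
For every $u\in A\smallsetminus\kk$, the algebra $N(u)$ is finitely generated.
\end{theorem}

\begin{proof}
Again we may assume that $N\neq C$. By Lemma~\ref{lem:H}(2), $H$ is generated by a finite dimensional subspace $V\subseteq N_r$, for some $r\geq1$. For a finitely generated subalgebra $R$ with $H\subseteq R\subseteq N$, put
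\[
\epsilon(R)=\limsup_{n\to\infty}\frac1n\dim N_n/(R\cap N_n).
\]
This is finite by Lemma~\ref{lem:H}(3). Let $\epsilon_0$ be the infimum of these numbers, and fix $R$ with $\epsilon(R)<\epsilon_0+1/r$.

We claim that each $a\in N$ generates a finite dimensional right $H$-submodule of $N/R$. If not, then the images in $N/R$ of the spaces $a(\kk+V+\cdots+V^j)$ form a strictly increasing chain. These spaces lie in $N_{\ord a+jr}$ and in the algebra $R'$ generated by $R$ and $a$. Therefore
\[
\dim\,(R'\cap N_n)/(R\cap N_n)\geq(n-\ord a)/r\qquad\text{for } n\geq\ord a.
\]
This gives $\epsilon(R')\leq\epsilon(R)-1/r<\epsilon_0$, a contradiction.

By the claim and Lemma~\ref{lem:H}(1), $NH\subseteq R$. The same argument on the left gives $HN\subseteq R$. Hence $R$ contains $(NH)(HN)=NHN$. This is a nonzero ideal of $N$, so it has finite codimension by Lemma~\ref{lem:ideals}(2). Thus $N$ is generated by $R$ and finitely many further elements.
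\end{proof}

%%%%%%%%%%%%%%%%%
\section*{Index of Notation}

{\small
\noindent $C$, $N$, $N_n$, $G$, $I_n$ \dotfill Sections~\ref{INTRO} and~\ref{GENERALITIES}

\noindent $f$, $B$, $\eta$, $\xi$ \dotfill Lemma~\ref{lem:B} and after

\noindent $\wt C$, $X$, $Z$, $K_z$, $\cB_z$, $\wh R$ \dotfill Notation~\ref{not:local}

\noindent formal module, lattice, stabiliser $S(W)$ \dotfill Definition~\ref{def:lattice}

\noindent cofinite module, corank, $M[f]$ \dotfill Definition~\ref{def:cofinite} and after

\noindent $\kappa(P)$, $\mu_q(P)$, $n_q(P)$ \dotfill Equation~\eqref{eq:expand}

\noindent $\Sigma$, $\rho_q$, standard lattice $W^\circ$ \dotfill Notation~\ref{not:standard}

\noindent $N^\circ$, $\Delta$, $\Gamma$ \dotfill Section~\ref{GRADED}
}

\end{document}
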